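\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Holomorphic framed VOAs]{Cartan subalgebras and holomorphic framed
vertex operator algebras of central charge 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

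\begin{abstract}
Lam and Shimakura proved that a holomorphic framed vertex operator algebra of
central charge $24$ is a lattice vertex operator algebra, is the
$\Z_2$-orbifold of one, or has one of $17$ weight one Lie algebras, all of
which occur. We give a short proof which uses neither the classification of
triply even codes of length $48$ nor Schellekens' list, and needs no computer.
The main observation is that a well chosen Virasoro frame provides an
orthogonal basis of a Cartan subalgebra consisting of lattice vectors of norm
$4$ or $8$. Together with the orbifold associated to a vector of norm $8$, this
determines the possible Lie algebras. The $17$ examples are obtained from three
elementary families of codes.
\end{abstract}
\maketitle

\section*{Introduction}

The root systems of the even unimodular lattices of rank $24$ can be found, as
Venkov showed, before any lattice is constructed (\cite[Chapter 18]{CS}). For a
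holomorphic vertex operator algebra (VOA) $V$ of central charge $24$, the root
system is replaced by the Lie algebra $V_1$, for which Schellekens \cite{Sc}
found $71$ possibilities. The lattice VOAs $V_N$ and their $\Z_2$-orbifolds
$\tilde V_N$ account for $39$ of them (\cite{DGM}). Another $17$ are realized
by \emph{framed} VOAs, that is, by simple VOAs having
$L(1/2,0)^{\otimes48}$ as a full subVOA.

The framed case was settled in three stages. Betsumiya and Munemasa \cite{BM}
classified the maximal triply even codes of length $48$ with the help of a
computer. Lam \cite{La} treated the subcodes of the extended doublings and of
one exceptional code. Lam and Shimakura \cite{LS1} treated the subcodes of the
two remaining codes, by classifying maximal totally singular subspaces of
certain quadratic spaces and analyzing the resulting VOAs one by one.
Schellekens' list has since been proved and realized by uniform methods
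(\cite{EMS,ELMS,MS}), but those results do not say which of the VOAs have a
frame.

In this article, we give a direct proof of the outcome of these three stages.

\begin{theorem}[{\cite[Theorem 0.1]{LS1}}]\label{main}
Every holomorphic framed VOA $V$ of central charge $24$ satisfies one of the
following:
\begin{enumerate}[{\rm (1)}]
\item $V\cong V_N$ or $V\cong\tilde V_N$ for an even unimodular lattice $N$;
\item $V_1$ is one of the Lie algebras in Table \ref{T:main}.
\end{enumerate}
Conversely, every Lie algebra in Table \ref{T:main} is the weight one subspace
of a holomorphic framed VOA of central charge $24$.
\end{theorem}

\begin{table}[ht]
\caption{The $17$ Lie algebras, numbered as in \cite{Sc}.
Here $\Phi$ is the system of roots of norm $2$.}\label{T:main}
\small
$\begin{array}{|c|c|c|c||c|c|c|c|}\hline
\text{No.}&\text{Lie algebra}&\text{Rank}&\Phi&
\text{No.}&\text{Lie algebra}&\text{Rank}&\Phi\\\hline\hline
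10&D_{5,8}A_{1,2}&6&\emptyset&
26&A_{5,2}^2C_{2,1}A_{2,1}^2&16&A_2^2A_1^2\\
7&A_{3,4}^3A_{1,2}&10&\emptyset&
33&A_{7,2}C_{3,1}^2A_{3,1}&16&A_3A_1^6\\
18&A_{7,4}A_{1,1}^3&10&A_1^3&
40&A_{9,2}A_{4,1}B_{3,1}&16&A_4A_3\\
19&D_{5,4}C_{3,2}A_{1,1}^2&10&A_1^2&
44&E_{6,2}C_{5,1}A_{5,1}&16&A_5A_1^5\\
35&C_{7,2}A_{3,1}&10&A_3&
48&C_{6,1}^2B_{4,1}&16&D_4A_1^{12}\\
13&D_{4,4}A_{2,2}^4&12&\emptyset&
52&C_{8,1}F_{4,1}^2&16&D_4^2A_1^8\\
22&C_{4,2}A_{4,2}^2&12&\emptyset&
53&E_{7,2}B_{5,1}F_{4,1}&16&D_5D_4\\
36&A_{8,2}F_{4,2}&12&\emptyset&
56&C_{10,1}B_{6,1}&16&D_6A_1^{10}\\
&&&&62&E_{8,2}B_{8,1}&16&D_8\\\hline
\end{array}$
\end{table}

Instead of classifying all frames, we choose one good frame. It gives an
orthogonal basis of a Cartan subalgebra of $V_1$ whose members have norm $4$ or
$8$ and integral eigenvalues on $V$ (Theorem \ref{T:Cartan}). In particular,
all levels are powers of two. Next, one orbifold computation shows that
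$V\cong\tilde V_N$ as soon as $V_1$ has one of three kinds of ideals
(Corollary \ref{C:ideal}). After this, the equation of Dong and Mason has only
four solutions not allowed by Theorem \ref{main}, and the same two tools remove
them. This also explains the fact, noticed in \cite{LS2} by comparing lists,
that the framed cases in \cite{Sc} are those whose levels are powers of two,
with the exception of $E_{6,4}C_{2,1}A_{2,1}$. For existence, we write down
$17$ codes. Since the possible Lie algebras are known by then, the rank and a
few roots are enough to identify each VOA.

Our inputs are general results, stated in Sections 1 and 2.1. Several ideas
come from earlier work. Changing a frame inside a Hamming code VOA is
Miyamoto's technique \cite{Mi2}. The lattice inside a Cartan subalgebra is
central to H\"ohn's description of Schellekens' list \cite{Ho}. Recognizing a
VOA by reversing an orbifold goes back to \cite{LY1,LS4}. Closest to our
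Section 3 is the work of Kawasetsu, Lam and Lin \cite{KLL}, who recognize
$\tilde V_N$ case by case from the whole of $V_1$, using inner involutions of
the same kind; here a single ideal suffices. Testing candidates with the
dimension formula is in the spirit of \cite{LS3,ELMS}. Finally, our codes are
subcodes of codes in \cite{BM}, and the corresponding VOAs were first
constructed in \cite{La,LS1}.

The article is organized as follows. Section 1 collects facts on holomorphic
VOAs and Lie algebras. In Section 2, we review framed VOAs and construct the
Cartan subalgebra. Section 3 treats the orbifold associated to a vector of norm
$8$. We prove the first assertion of Theorem \ref{main} in Section 4 and the
second in Section 5.

\section{Preliminary}

\begin{center}
{\bf Notations}\\[1mm]
\small
\begin{tabular}{ll}
$(\ |\ )$& The form on $V_1$ given by $u_{(1)}v=(u|v)\1$.
The \emph{norm} of $v$ is $(v|v)$.\\
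$d$, $r$& $d=\dim V_1$ and $r=(d-24)/24$.\\
$e_8$, $d_{16}^+$& The indecomposable doubly even self-dual codes of length
$8$ and $16$.\\
$N$& An even unimodular lattice of rank $24$.\\
$V_L^+$& The subVOA of a lattice VOA $V_L$ fixed by the standard lift of $-1$.\\
$X_{n,k}$& A simple Lie algebra of type $X_n$ at level $k$.\\
$\so(n)_k$& $\so(n)$ at level $k$; for $n=3,4,5,6$ this is
$A_{1,2k}$, $A_{1,k}^2$, $C_{2,k}$, $A_{3,k}$.
\end{tabular}
\end{center}

\subsection{Holomorphic VOAs}
By a \emph{holomorphic VOA} we always mean a holomorphic, $C_2$-cofinite VOA
of CFT type and central charge $24$. A Cartan subalgebra $H$ of $V_1$ is
identified with its dual by $(\ |\ )$. Thus a long root of $X_{n,k}$ has norm
$2/k$ and its coroot has norm $2k$.

\begin{proposition}[\cite{DM1,DM2,DM3}]\label{P:DM}
Let $V$ be a holomorphic VOA.
\begin{enumerate}[{\rm (1)}]
\item $V_1$ is zero, abelian of dimension $24$, or semisimple. Its rank is at
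most $24$, and if it equals $24$ then $V\cong V_N$ for some $N$.
\item If $V_1$ is semisimple, then the level $k$ of each simple ideal is a
positive integer, and its dual Coxeter number is $h^\vee=kr$. Hence
$\sum_\al(\al|v)^2=2r(v|v)$ for $v\in H$, where $\al$ runs over the roots.
\end{enumerate}
\end{proposition}

\begin{definition}
A vector $v\in V_1$ is \emph{integral} if $v_{(0)}$ is semisimple on $V$ with
eigenvalues in $\Z$.
\end{definition}

Coroots are integral, by the representation theory of $\mathfrak{sl}_2$. If $V$
contains a lattice VOA $V_{\Z v}$, then $v$ is integral, since $V$ is a direct
sum of irreducible $V_{\Z v}$-modules (\cite{DLM}).

\begin{proposition}[{\cite{Li}, \cite[Sections 3--5]{LS3}}]\label{P:orb}
Let $V$ be a holomorphic VOA with $V_1$ semisimple. Let $h\in H$ be such that
$2h$ is integral, and set $g=\exp(2\pi\sqrt{-1}h_{(0)})$.
\begin{enumerate}[{\rm (1)}]
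\item The space $V$ carries an irreducible $g$-twisted module structure
$V^{(h)}$, in which $L(0)$ acts as $L(0)+h_{(0)}+(h|h)/2$ and $v_{(0)}$ acts as
$v_{(0)}+(h|v)$ for $v\in H$.
\item If $g\ne1$, $(h|h)\in\Z$ and the weights of $V^{(h)}$ are positive, then
$V'=V^g\oplus(V^{(h)})_\Z$ is a $\Z_2$-graded holomorphic VOA, and
\[
\dim V_1+\dim V'_1=3\dim V_1^g+24\bigl(1-\dim (V^{(h)})_{1/2}\bigr).
\]
\end{enumerate}
\end{proposition}

The last identity is Montague's dimension formula.

\subsection{Lattice VOAs and $\Z_2$-orbifolds}
The irreducible $V_N^+$-modules are $V_N^+$, $V_N^-$, $V_N^{T,+}$ and
$V_N^{T,-}$. They are simple currents, with lowest weights $0$, $1$, $2$ and
$3/2$ (\cite{AD,ADL}). By definition $\tilde V_N=V_N^+\oplus V_N^{T,+}$. Recall
that a simple current extension is determined by its module structure
(\cite{DM2}).

\begin{lemma}[cf.\ \cite{LY1}]\label{L:rev}
Let $g$ and $\theta$ be involutions of holomorphic VOAs $V$ and $V'$ with
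$V^g=(V')^\theta$. If $g$ is trivial on $V_1$ and $\theta$ acts by $-1$ on a
$24$-dimensional toral subalgebra of $V'_1$, then $V\cong\tilde V_N$ for some
$N$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:DM}, $V'\cong V_N$. An automorphism of $V_N$ acting by
$-1$ on a Cartan subalgebra is conjugate to the standard lift of $-1$
(\cite[Appendix D]{DGH}). Hence $V^g\cong V_N^+$. The $(-1)$-eigenspace of $g$
is an irreducible $V^g$-module whose weights are at least $2$, so it is
$V_N^{T,+}$.
\end{proof}

The Lie algebras $(\tilde V_N)_1=(V_N^+)_1$ are read off from Niemeier's list
(\cite{DGM}). Their ranks are $0$, $12$, $16$ or $24$. Those of rank $12$ are
$\so(2n+1)_2^{12/n}$ with $n\mid12$, and those of rank $16$ are
\begin{equation}\label{E:16}
\begin{gathered}
A_{1,2}^{16},\quad A_{3,2}^4A_{1,1}^4,\quad D_{4,2}^2C_{2,1}^4,\quad
D_{5,2}^2A_{3,1}^2,\\
C_{4,1}^4,\quad D_{6,2}C_{4,1}B_{3,1}^2,\quad D_{8,2}B_{4,1}^2,\quad
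D_{9,2}A_{7,1}.
\end{gathered}
\end{equation}
This is needed only in Section 5.

\subsection{Involutions of Lie algebras}
The following facts are classical (\cite[Chapters VI, VIII and X]{He}). The
first comes from the restricted root space decomposition, and the last from
Cartan's list.

\begin{lemma}\label{L:sym}
Let $\fk$ and $\fp$ be the $(+1)$- and $(-1)$-eigenspaces of an automorphism of
order at most $2$ of a semisimple Lie algebra $\mathfrak g$.
\begin{enumerate}[{\rm (1)}]
\item $\fp$ contains a toral subalgebra of dimension at least
$\dim\fp-\dim\fk$.
\item If $\mathfrak g$ is simple, then the center of $\fk$ has dimension at
most $1$.
\item An ideal of $\fk$ of type $C_3$ either is diagonal in two ideals of
$\mathfrak g$ of type $C_3$, or lies with Dynkin index $1$ in an ideal of type
$A_5$, $C_n$ or $F_4$.
\end{enumerate}
\end{lemma}

\section{Framed vertex operator algebras}

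\subsection{Structure codes}
We refer to \cite{DGH,LY2} for the following. Let $V$ be a framed VOA with
frame $T\cong L(1/2,0)^{\otimes n}$, generated by Ising vectors
$e^1,\dots,e^n$. An irreducible $T$-module has a highest weight
$(h_1,\dots,h_n)\in\{0,1/2,1/16\}^n$. We identify binary words with their
supports, and call $\{i\mid h_i=1/16\}$ the $1/16$-word of the module.
Collecting modules with the same $1/16$-word gives a grading
$V=\bigoplus_{\be\in D}V^\be$ by a linear code $D$. The subVOA $V^0$ is the
code VOA $M_C$ of an even code $C$; it contains the $T$-module of highest
weight $c/2$ once for each $c\in C$. The characters of $C$ act on $M_C$, and
those of $D$ act on $V$, by automorphisms. Moreover, $V$ is a simple current
extension of $M_C$. If $V$ is holomorphic, then $C=D^\perp$.

\begin{theorem}[{\cite[Theorem 10]{LY2}, \cite[Section 2]{LY1}}]\label{T:LY}
\leavevmode
\begin{enumerate}[{\rm (1)}]
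\item A code $D$ of length $48$ arises from a holomorphic framed VOA if and
only if it contains the all-one word and is triply even, that is, all its
weights are divisible by $8$.
\item Let $V$ be a holomorphic framed VOA, let $\delta\notin C$, and let
$\tau_\delta$ act on $V^\be$ by $(-1)^{|\be\cap\delta|}$. Then
\[
V(\tau_\delta)=V^{\tau_\delta}\oplus
\bigoplus_{\be\in D,\ |\be\cap\delta|\equiv|\delta|\ (2)}
M_{\delta+C}\boxtimes V^\be
\]
is a $\Z_2$-graded holomorphic framed VOA. If $|\delta|$ is odd, then it has
the same codes as $V$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Mi1,Mi2}; see also \cite[Section 5]{DGL}}]\label{T:Mi}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item Let $E$ be an even code of length $n$. The irreducible $M_E$-modules with
$1/16$-word $(1^n)$ are the modules $L(1/2,1/16)^{\otimes n}\otimes Q$, where
$Q$ is an irreducible module for the twisted group algebra of $E$ with
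commutator $(-1)^{|c\cap c'|}$.
\item For each such module of $M_{e_8}$, there is a frame of $M_{e_8}$ for
which its one-dimensional top level has highest weight $(1/2,0,\dots,0)$.
\end{enumerate}
\end{theorem}

\subsection{The weight one subspace}
For the rest of this section, $V$ is a holomorphic framed VOA. The space $V_1$
is spanned by highest weight vectors for $T$, and the non-zero entries of their
highest weights are
\[
(1/2)^2,\qquad (1/16)^8(1/2)\qquad\text{or}\qquad(1/16)^{16}.
\]

Call two coordinates \emph{equivalent} if every word of $D$ takes the same
value at both. For $i\ne j$, this means $\{i,j\}\in C$. Fix a maximal family of
disjoint two-element sets of equivalent coordinates. We call its members the
\emph{pairs}, and denote their number by $s$. The code VOA on a pair $\{i,j\}$
is a lattice VOA $V_{\Z v}$ with $(v|v)=4$ and $e^i+e^j=v_{(-1)}v/8$
(\cite{DMZ}). Thus the pairs give commuting, orthogonal, integral vectors
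$v_1,\dots,v_s$ of norm $4$. Let $H_0$ be their span.

If $x\in V_1$ is a highest weight vector orthogonal to $v$, then
\begin{equation}\label{E:charge}
(v_{(0)})^2x=8(h_i+h_j)x.
\end{equation}
Hence the centralizer of $H_0$ in $V_1$ is a direct sum of Lie algebras
$H_0\oplus\fw$, where $\fw$ is spanned by the highest weight vectors whose
highest weight vanishes on all pairs.

For $\be\in D$, let $D|_\be$ be the restriction of $D$ to $\be$, and let
$C_\be=(D|_\be)^\perp$ be the subcode of $C$ supported in $\be$. Since $D$ is
triply even, $D|_\be$ is doubly even. Hence $C_\be$ contains a doubly even
self-dual code on $\be$. This code is $e_8$ if $|\be|=8$, and is
$e_8\oplus e_8$ or $d_{16}^+$ if $|\be|=16$ (\cite{CS}).

\begin{lemma}\label{L:16}
Let $\be\in D$ have weight $16$.
\begin{enumerate}[{\rm (1)}]
\item If $V_1^\be\ne0$, then $\dim V_1^\be=2^{8-\dim D|_\be}$.
\item If the only non-zero word of $D$ disjoint from $\be$ is its complement,
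then $\dim V_1^\be=2^{9-\dim D}$.
\item There is a holomorphic framed VOA $U$ with the same codes as $V$ such
that $U_1^\be\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $V^\be$ is irreducible over $M_C$, the space $V_1^\be$, if non-zero, is
the top level $Q$ of an irreducible $M_{C_\be}$-module. The radical of $C_\be$
is $D|_\be$, so $(\dim Q)^2=|C_\be:D|_\be|$ by Theorem \ref{T:Mi} (1). This
proves (1).

Take an irreducible $T$-submodule $W$ of $V^\be$, and let $\gamma$ be the set
of coordinates at which its highest weight is $1/2$. Then $|\gamma|$ is even.
Under the hypothesis of (2), $\dim D|_\be=\dim D-1$, and $C$ restricts to the
full even weight code on the complement of $\be$. Choose $c\in C$ with
$c\setminus\be=\gamma$. Multiplying $W$ by the $T$-submodule of $M_C$ of
highest weight $c/2$ removes the entries $1/2$. Hence $V_1^\be\ne0$, and (2)
follows. For the same reason, (3) holds with $U=V(\tau_\delta)$, where
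$\delta=\gamma\cup\{i\}$ and $i\in\be$.
\end{proof}

\subsection{Cartan subalgebras}
Divide $16$ coordinates into eight couples. The code $d_{16}^+$ is spanned by
the unions of two couples and by one transversal of the couples.

\begin{lemma}\label{L:code}
An even code $E\supsetneq d_{16}^+$ of length $16$ without words of weight $2$
contains a copy of $e_8\oplus e_8$.
\end{lemma}
\begin{proof}
Let $c\in E\setminus d_{16}^+$, and let $S$ be the set of couples which $c$
meets exactly once. Then $|S|$ is even, and after adding a transversal we may
assume $|S|\le4$. Adding unions of two couples, we reduce $c$ to a single
couple if $S=\emptyset$, and to a word of weight $|S|$ otherwise. Hence
$|S|=|c|=4$. Complete $c$ to a transversal $c\cup c'\in d_{16}^+$. Then $c$ and
the unions of two couples in $S$ span a copy of $e_8$. The same holds for $c'$
and the other four couples.
\end{proof}

\begin{lemma}\label{L:8}
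If $C_\be\cong d_{16}^+$ and $V_1^\be\ne0$, then $V_1^\be$ is spanned by an
integral vector of norm $8$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:16}, $\dim V_1^\be=1$. The subVOA $U$ generated by $M_{C_\be}$
and $V_1^\be$ is framed with codes $(d_{16}^+,\langle1^{16}\rangle)$, and
$U_1=V_1^\be$. There is only one framed VOA with these codes. Indeed, it is a
simple current extension of $M_{d_{16}^+}$ by one module, and by Theorem
\ref{T:Mi} (1) the possible modules are conjugate under the characters of
$d_{16}^+$.

We construct it as follows. Let $F$ be a lattice with an orthogonal basis
$u_1,\dots,u_8$ of norm $4$. Set $\al=(u_1+\dots+u_8)/4$ and $K=F+\Z\al$. Then
$K$ is even and $\al$ has norm $2$. The $u_a$ give a frame of $V_F^+$, divided
into eight couples. The subVOA $V_F\oplus V_{2\al+F}$ of $V_K$ is the code VOA
of the code spanned by the couples and a transversal, and the remaining
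summands $V_{\pm\al+F}$ have $1/16$-word $(1^{16})$. The lift of $-1$
interchanges the latter two summands and negates every $u_a$. Hence $V_K^+$ has
the codes $(d_{16}^+,\langle1^{16}\rangle)$.

Thus $U\cong V_K^+$ contains $V_{\Z\al}^+$, which is isomorphic to the lattice
VOA $V_{2\Z\al}$ (\cite{DG}). As $2\al$ has norm $8$, the lemma follows.
\end{proof}

\begin{theorem}\label{T:Cartan}
For a suitable frame of $V$, some Cartan subalgebra $H$ of $V_1$ has an
orthogonal basis of integral vectors, each of which either has norm $4$, or has
norm $8$ and spans one of the spaces $V_1^\be$.
\end{theorem}
\begin{proof}
Choose a frame for which $s$ is as large as possible. The unpaired coordinates
are mutually inequivalent, so $\fw\cap V^0=0$. Suppose that
$\fw\cap V^\be\ne0$. Then $\be$ consists of $8$ or $16$ unpaired coordinates.

We claim that $C_\be$ contains no code $E\cong e_8$ or $e_8\oplus e_8$ with
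support $\be$. Otherwise, choose a highest weight vector $x\in\fw\cap V^\be$
which generates an irreducible $M_E$-module, and change the frame of each
factor $M_{e_8}$ as in Theorem \ref{T:Mi} (2). The $s$ pairs are not affected.
The non-zero entries of the highest weight of $x$ become $(1/2)^2$, at unpaired
coordinates. This gives one more pair, contrary to the choice of $s$.

Hence $|\be|=16$, and $C_\be\cong d_{16}^+$ by Lemma \ref{L:code}. By Lemma
\ref{L:8}, $\fw$ has an orthogonal basis of integral vectors $\eta_\be$ of norm
$8$ with $V_1^\be=\C\eta_\be$. Let $H_1$ be the span of a maximal commuting set
of these vectors. The centralizer of $H_1$ in $\fw$ is $D$-graded, so it is
spanned by some of the $\eta_\be$ and equals $H_1$. Thus $H=H_0\oplus H_1$ is
toral and self-centralizing, as required.
\end{proof}

\begin{corollary}\label{C:level}
If $V_1\ne0$ is semisimple, then every level divides $16$, no ideal has type
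$G_2$, and $H$ contains an integral vector of norm $8$.
\end{corollary}
\begin{proof}
For a root $\al$ we have $(\al|\al)=\sum_u(\al|u)^2/(u|u)\in\frac18\Z$, where
$u$ runs over the basis. The long roots of $X_{n,k}$ have norm $2/k$, and the
short roots of $G_{2,k}$ have norm $2/(3k)$. For the last assertion, note that
$\dim H\ge2$ since $d>24$, and take a basis vector or the sum of two.
\end{proof}

\section{$\Z_2$-orbifolds associated to vectors of norm $8$}

In this section, $V$ is a holomorphic VOA, not necessarily framed, and
$V_1\ne0$ is semisimple with Cartan subalgebra $H$.

\begin{proposition}\label{P:8}
Let $\eta\in H$ be an integral vector of norm $8$ with $|(\al|\eta)|\le2$ for
all roots $\al$. Let $n_j$ be the number of roots with $(\al|\eta)=j$, so that
$n_1+4n_2=8r$. Then $g=\exp(\pi\sqrt{-1}\eta_{(0)})$ is an involution, and
$V^g=(V')^\theta$ for an involution $\theta$ of a holomorphic VOA $V'$. The Lie
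algebra $V'_1$ is semisimple. If $\fk=V_1^g$ and $\fp$ are the eigenspaces of
$\theta$ on it and $r'=(\dim V_1'-24)/24$, then
\[
r'=2+n_2,\qquad \dim\fp-\dim\fk=24-2n_1.
\]
If $n_1=0$, then $V\cong\tilde V_N$ for some $N$.
\end{proposition}
\begin{proof}
Consider the joint eigenvalues $(w,j)$ of $(L(0),\eta_{(0)})$ on $V$. By
hypothesis, $|j|\le2w$ whenever $w\le1$. Since $V$ is holomorphic,
$V^{(\eta)}\cong V$. Hence if $(w,j)$ occurs, then so does
$(w',j')=(w+j+4,\,j+8)$. Suppose that $j<-2w$. Then $w\ge2$, so
$w'\le3-w\le1$, while $j'-2w'=-j-2w>0$. This is impossible.

Therefore all weights $w+j/2+1$ of $V^{(\eta/2)}$ are at least $1$. In
particular $V^{(\eta/2)}\not\cong V$, so $g\ne1$, and Proposition
\ref{P:orb} (2) applies. As $\dim\fk=d-2n_1$ and $d=24+3n_1+12n_2$, we obtain
\[
\dim V'_1=2d+24-6n_1=72+24n_2 .
\]
This gives the semisimplicity and both formulas. The last assertion follows
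from Lemmas \ref{L:sym} (1) and \ref{L:rev}.
\end{proof}

\begin{corollary}\label{C:ideal}
If $V_1$ has an ideal $\so(n)_2$, $\so(m)_1\oplus\so(n)_1$ or $C_{4,1}$, where
$m,n\ge3$, then $V\cong\tilde V_N$ for some $N$.
\end{corollary}
\begin{proof}
In the usual coordinates for $\so(n)_k$, the coweight $2\varepsilon_1$ lies in
the coroot lattice, has norm $4k$, and takes the values $0,\pm2$ on the roots.
Let $\eta$ be this vector in the first case, and the sum of two such vectors in
the second. For $C_{4,1}$, let $\eta$ be the sum of the coroots of the four
positive long roots. In each case Proposition \ref{P:8} applies with $n_1=0$.
\end{proof}

\begin{corollary}\label{C:small}
If $r\le1/2$ and $H$ contains an integral vector $\eta$ of norm $8$, then
$V\cong\tilde V_N$ for some $N$.
\end{corollary}
\begin{proof}
Since $\sum_{(\al|\eta)>0}(\al|\eta)^2=8r\le4$, Proposition \ref{P:8} applies.
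We may assume $n_1>0$. Then $n_2=0$, $n_1=8r\le4$, $r'=2$ and $\dim V'_1=72$.
By Lemma \ref{L:sym} (1), the rank of $V'_1$ is at least $24-2n_1$. A simple
ideal of $V'_1$ has even dual Coxeter number, so either it is $A_{1,1}$ or its
dimension is at least five times its rank. If $A_{1,1}$ occurs $x$ times, then
$72\ge3x+5(24-2n_1-x)$, whence $x\ge24-5n_1\ge4$.

The fixed points of $\theta$ in $A_{1,1}^x$ form an ideal of $\fk$, which is a
sum of copies of $A_{1,1}$, $A_{1,2}$ and $\C$. The first two cannot occur,
because all levels in $V_1$ are at least $2/r\ge4$. Hence the center of $\fk$
has dimension at least $4$. By Lemma \ref{L:sym} (2), $g$ is non-trivial on at
least four simple ideals of $V_1$. Thus $n_1=4$ and $r=1/2$, and each of these
ideals has only one positive root not orthogonal to $\eta$. They therefore have
type $A_{1,4}=\so(3)_2$, and Corollary \ref{C:ideal} applies.
\end{proof}

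\section{Determination of the Lie algebra structure of $V_1$}

In this section, $V$ is a holomorphic framed VOA which is not isomorphic to any
$V_N$ or $\tilde V_N$.

First, $V_1\ne0$, by the following argument of \cite{LY1}. If $V_1=0$, then a
word $\delta$ of weight $2$ is not in $C$. The Lie algebra $V(\tau_\delta)_1$
is non-zero, and the involution defined by the $\Z_2$-grading acts on it by
$-1$. Hence it is abelian of dimension $24$, and Lemma \ref{L:rev} gives a
contradiction.

By Proposition \ref{P:DM} and Corollaries \ref{C:level}, \ref{C:ideal} and
\ref{C:small}, we now know the following.
\begin{enumerate}[{\rm (a)}]
\item $V_1$ is semisimple of rank less than $24$ and dimension $d=24(r+1)$,
with $r>1/2$.
\item Every simple ideal has level $k\mid16$ and $h^\vee=kr$, and none has type
$G_2$.
\item There is no ideal $\so(n)_2$, $\so(m)_1\oplus\so(n)_1$ or $C_{4,1}$.
\end{enumerate}

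\subsection{Solutions of the Dong--Mason equation}
The classical simple Lie algebras with dual Coxeter number $h$ are $A_{h-1}$,
$\so(h+2)$ and $C_{h-1}$, of dimensions $h^2-1$, $(h+1)(h+2)/2$ and
$(h-1)(2h-1)$. An ideal of level $k$ has dimension at most $24(h/k+1)$. As
$h>k/2$, this excludes $k=16$, and leaves the following ideals of level $k>1$.
\[
\begin{array}{c|c|c|c|c}
k&A_{h-1}&\so(h+2)&C_{h-1}&\text{Exceptional}\\\hline
2&h\le13&\text{excluded by (c)}&h\le8&F_4,\ E_6,\ E_7,\ E_8\\
4&h\le8&h\le12&h\le6&F_4,\ E_6\\
8&h\le6&h\le8&h\le5&\text{none}
\end{array}
\]

Suppose that $r>11$ and $r\ne15$. Then all levels are $1$, and every simple
ideal has dimension at least $78$. An ideal $C_{r-1}$ would force
$r\in\{12,13,14\}$ and have codimension $59$, $36$ or $9$, which is impossible.
The dimension of a simply laced ideal is $r+1$ times its rank. By (c), there is
at most one ideal of type $B$, and its dimension is not divisible by $r+1$.
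Hence all ideals are simply laced and the rank is $24$, contrary to (a).

For the remaining values of $r$, Table \ref{T:sol} lists the available simple
ideals and all ways of writing $d$ as a sum of their dimensions. By (c), an
ideal marked $*$ occurs at most once, and $A_{1,1}$ occurs at most three times.
The solutions in parentheses have rank $24$.

\begin{table}[ht]
\caption{Solutions of the Dong--Mason equation}\label{T:sol}
\footnotesize
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c|c|l|l|l|}\hline
r&d&\text{Simple ideals}&\text{Dimensions}&\text{Solutions}\\\hline\hline
5/8&39&A_{4,8},B_{3,8},C_{4,8}&24,21,36&\text{none}\\\hline
3/4&42&A_{2,4},C_{2,4},A_{5,8},D_{4,8}&8,10,35,28&
 \underline{A_{2,4}^4C_{2,4}}\\\hline
7/8&45&B_{4,8}&36&\text{none}\\\hline
1&48&A_{1,2}^*,A_{3,4},C_{3,4},D_{5,8}&3,15,21,45&\text{Nos.\ }7,10\\\hline
5/4&54&A_{4,4},B_{3,4},C_{4,4}&24,21,36&\text{none}\\\hline
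3/2&60&A_{2,2},A_{5,4},C_{5,4},D_{4,4}&8,35,55,28&\text{No.\ }13\\\hline
7/4&66&A_{6,4},B_{4,4}&48,36&\text{none}\\\hline
2&72&A_{1,1},C_{3,2},A_{7,4},D_{5,4}&3,21,63,45&
 \text{Nos.\ }18,19,\ \underline{C_{3,2}^3A_{1,1}^3}\\\hline
9/4&78&B_{5,4},F_{4,4}&55,52&\text{none}\\\hline
5/2&84&A_{4,2},C_{4,2},D_{6,4}&24,36,66&\text{No.\ }22\\\hline
11/4&90&B_{6,4}&78&\text{none}\\\hline
3&96&A_{2,1},C_{2,1}^*,A_{5,2},C_{5,2},&8,10,35,55,&
 \text{No.\ }26,\ (A_{2,1}^{12}),\\
&&D_{7,4},E_{6,4}&91,78&\underline{E_{6,4}C_{2,1}A_{2,1}}\\\hline
7/2&108&A_{6,2},C_{6,2}&48,78&\text{none}\\\hline
4&120&A_{3,1}^*,C_{3,1},A_{7,2},C_{7,2}&15,21,63,105&
 \text{Nos.\ }33,35,\ \underline{C_{3,1}^5A_{3,1}}\\\hline
9/2&132&A_{8,2},F_{4,2}&80,52&\text{No.\ }36\\\hline
5&144&A_{4,1},B_{3,1}^*,A_{9,2}&24,21,99&\text{No.\ }40,\ (A_{4,1}^6)\\\hline
11/2&156&A_{10,2}&120&\text{none}\\\hline
6&168&A_{5,1},C_{5,1},D_{4,1}^*,A_{11,2},E_{6,2}&35,55,28,143,78&
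 \text{No.\ }44,\ (A_{5,1}^4D_{4,1})\\\hline
13/2&180&A_{12,2}&168&\text{none}\\\hline
7&192&A_{6,1},B_{4,1}^*,C_{6,1}&48,36,78&\text{No.\ }48,\ (A_{6,1}^4)\\\hline
8&216&A_{7,1},C_{7,1},D_{5,1}^*&63,105,45&\text{none}\\\hline
9&240&A_{8,1},B_{5,1}^*,C_{8,1},F_{4,1},E_{7,2}&80,55,136,52,133&
 \text{Nos.\ }52,53,\ (A_{8,1}^3)\\\hline
10&264&A_{9,1},C_{9,1},D_{6,1}^*&99,171,66&(A_{9,1}^2D_{6,1})\\\hline
11&288&A_{10,1},B_{6,1}^*,C_{10,1}&120,78,210&\text{No.\ }56\\\hline
15&384&A_{14,1},B_{8,1}^*,E_{8,2}&224,136,248&\text{No.\ }62\\\hline
\end{array}$
\end{table}

\subsection{The four remaining solutions}
It remains to exclude the underlined entries of Table \ref{T:sol}.

\medskip
\noindent{\bf Case: $V_1=E_{6,4}C_{2,1}A_{2,1}$ or $A_{2,4}^4C_{2,4}$.}
Let $\fa$ be an ideal of type $E_{6,4}$ or $A_{2,4}$, respectively. Its
coweight lattice $P$ is $2E_6^*$ or $2A_2^*$, and all norms in $P$ lie in
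$\frac83\Z$. Let $u$ be a member of the basis in Theorem \ref{T:Cartan}. Since
$u$ is integral, its projection $u'$ to $\fa$ lies in $P$.

If $u$ has norm $4$, then $u'=0$. In the first case, this holds because the
minimal norm of $2E_6^*$ is $16/3$. In the second, the norms of coweights of
$C_{2,4}$ lie in $4\Z$, and $4=\frac83a+4b$ with integers $a,b\ge0$ forces
$a=0$.

Suppose that $u$ has norm $8$ and spans $V_1^\be$. The character group of $D$
is a $2$-group which permutes the simple ideals. The projection onto the sum of
the ideals in an orbit commutes with this group, so it preserves
$V_1^\be=\C u$. Hence $u$ lies in the sum over a single orbit, and its
components there all have the same norm $8/2^j$. If $u'\ne0$, then
$8/2^j\in\frac83\Z$, so $j=0$ and $u=u'$.

It follows that $H\cap\fa$ has an orthogonal basis of vectors of norm $8$ in
$P$. The rank of $P$ is even, so its determinant is a rational square. But this
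determinant is $4^6/3$ or $4^2/3$, a contradiction.

\medskip
\noindent{\bf Case: $V_1=C_{3,2}^3A_{1,1}^3$.}
Apply Proposition \ref{P:8} to the sum $\eta$ of the coroot of a long root of
one $C_{3,2}$ and the coroots of two ideals $A_{1,1}$. Then $n_2=3$, so $r'=5$
and $\dim V'_1=144$. Since $\fk$ has an ideal $C_{3,2}$ and all dual Coxeter
numbers in $V'_1$ are divisible by $5$, Lemma \ref{L:sym} (3) gives an ideal
$C_{9,2}$ of $V'_1$. Its dimension is $171>144$, a contradiction.

\medskip
\noindent{\bf Case: $V_1=C_{3,1}^5A_{3,1}$.}
Choose two orthogonal long roots in each of two ideals $C_{3,1}$, and let
$\eta$ be the sum of the four coroots. Then $n_2=6$, so $r'=8$ and
$\dim V'_1=216$. Since $\fk$ has an ideal $C_{3,1}$, Lemma \ref{L:sym} (3)
gives an ideal $C_{7,1}$ of $V'_1$, of codimension $111$. The simple Lie
algebras of dimension at most $111$ with $8\mid h^\vee$ have dimensions $45$,
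$63$ and $105$. No sum of these is $111$, a contradiction.

\medskip
We have proved the following.

\begin{theorem}\label{T:list}
If a holomorphic framed VOA $V$ is not isomorphic to any $V_N$ or $\tilde V_N$,
then $V_1$ is one of the Lie algebras in Table \ref{T:main}.
\end{theorem}

\section{Framed VOAs associated to three families of codes}

In this section, we give a triply even code $D$ containing the all-one word for
each entry of Table \ref{T:main}. Theorem \ref{T:LY} (1) then provides a
holomorphic framed VOA $V$, and we identify $V_1$ by Theorem \ref{T:list}.

Let $\Phi$ be the system of roots of norm $2$, that is, of long roots of ideals
of level $1$. For the Lie algebras \eqref{E:16}, it is
\begin{equation}\label{E:Phi}
\emptyset,\quad A_1^4,\quad A_1^8,\quad A_3^2,\quad A_1^{16},\quad
A_3^2A_1^4,\quad D_4^2,\quad A_7,
\end{equation}
respectively. Comparing with Table \ref{T:main}, we see that if the rank is
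$10$ or $16$, then the rank and $\Phi$ determine $V_1$.

\begin{lemma}\label{L:roots}
Suppose that $D$ has no word of weight $8$, and that every word of weight $16$
contains a pair. Then $H_0$ is a Cartan subalgebra of $V_1$, so the rank is
$s$. The roots are as follows.
\begin{enumerate}[{\rm (1)}]
\item In $V_1^0$, an equivalence class of $n$ coordinates contributes the roots
$(\pm v_a\pm v_b)/2$ and, if $n$ is odd, the roots $\pm v_a/2$. Here $a\ne b$
run over the pairs in the class. The former have norm $2$ and form a system
$D_{\lfloor n/2\rfloor}$; the latter have norm $1$.
\item For $|\be|=16$, there are $\dim V_1^\be$ roots in $V_1^\be$. Each has the
form $\frac14\sum\pm v_a$, where $a$ runs over the pairs contained in $\be$.
Its norm is a quarter of the number of these pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses give $\fw=0$. The rest follows from \eqref{E:charge}, since root
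spaces are one-dimensional and $V_1^0$ has one basis vector for each
two-element subset of a class.
\end{proof}

Here $D_1=\emptyset$, $D_2=A_1^2$ and $D_3=A_3$. We call a word of weight $16$
\emph{paired} if it is a union of eight pairs. In (2), only the paired words
contribute to $\Phi$.

\subsection{Codes associated to the complete graph on ten vertices}
Let $I=\{0,1,\dots,9\}$. We write subsets of $I$ as strings of digits. As
coordinates, take the $45$ two-element subsets of $I$, together with three more
coordinates labelled $\emptyset$. For an even subset $S\subset I$, let $\be_S$
consist of the coordinates whose label meets $S$ exactly once. Its weight is
$|S|(10-|S|)\in\{0,16,24\}$.

Let $R$ be a set of even subsets such that $R\cup\{I\}$ is linearly
independent. Let $D$ be spanned by the all-one word and those $\be_S$ for which
$S$ meets every member of $R$ evenly. Then $D$ is triply even, has dimension
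$9-|R|$, and has no word of weight $8$. Two coordinates are equivalent if and
only if the sum of their labels lies in the span of $R\cup\{I\}$. The words of
weight $16$ are the $\be_{ij}$ for which $i$ and $j$ belong to the same members
of $R$.

These words avoid the coordinates $\emptyset$. Hence the all-one word is not a
disjoint union of three non-zero words of $D$, and Lemma \ref{L:16} (2) gives
\begin{equation}\label{E:mult}
\dim V_1^{\be_{ij}}=2^{|R|}\qquad\text{for }\be_{ij}\in D.
\end{equation}

Consider the following choices of $R$. The third column lists the sizes of the
classes with more than one element, with exponents denoting repetition.
\[
\begin{array}{c|l|l|c|c|l}
\text{No.}&R&\text{Classes}&s&\text{Paired words}&\Phi\\\hline
7&0123,\ 0456&3,\ 2^9&10&\text{none}&\emptyset\\
18&01&4,\ 2^8&10&\be_{01}&6\text{ roots}\\
19&01,\ 1234&4,\ 3^3,\ 2^5&10&\text{none}&A_1^2\\
35&01,\ 12&6,\ 3^7&10&\text{none}&A_3\\
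26&01,\ 23&5,\ 4,\ 2^{12}&16&\be_{01},\ \be_{23}&16\text{ roots}\\
33&01,\ 12,\ 2345&6,\ 4^3,\ 3^4,\ 2^3&16&\text{none}&A_3A_1^6\\
40&01,\ 12,\ 34&7,\ 6,\ 3^5,\ 2^5&16&\be_{34}&32\text{ roots}\\
48&01,\ 12,\ 23&9,\ 4^6&16&\text{none}&D_4A_1^{12}\\
56&01,\ 12,\ 23,\ 34&13,\ 5^5&16&\text{none}&D_6A_1^{10}
\end{array}
\]
Lemma \ref{L:roots} applies in every row. Indeed, if $01\in R$, then each word
of weight $16$ contains two equivalent coordinates $0k$ and $1k$. In the first
row, the words of weight $16$ are all conjugate to $\be_{12}$, which contains
the equivalent coordinates $01$ and $23$. The last column now follows from
Lemma \ref{L:roots} and \eqref{E:mult}.

This identifies $V_1$ except in the rows $26$ and $40$. In row $26$, the word
$\be_{01}$ contains the class of size $4$. Its roots are not orthogonal to the
system $D_2$ of that class, so $\Phi\ne A_1^8$. In row $40$, the word
$\be_{34}$ contains the class of size $6$. Hence some irreducible component of
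$\Phi$ properly contains $A_3$, so $\Phi\ne A_1^{16},\,A_3^2A_1^4$. By
\eqref{E:Phi} and Table \ref{T:main}, we obtain Nos.\ $26$ and $40$.

\medskip
\noindent{\bf Case: $R=\emptyset$.}
Here $s=1$. For $\be=\be_{ij}$, we have $\dim D|_\be=8$, so $C_\be$ is doubly
even and self-dual. It contains all words $\{ik,jk,il,jl\}$, so it is
$d_{16}^+$. By \eqref{E:mult} and Lemma \ref{L:8}, $\fw$ has a basis of $45$
semisimple elements $x_{ij}\in V_1^{\be_{ij}}$, which we scale to have norm
$1$. As in the proof of Theorem \ref{T:Cartan}, a maximal commuting set of them
spans a Cartan subalgebra together with $v_1$.

We claim that $x_{01}$ and $x_{02}$ do not commute. Let $\langle\ ,\ \rangle$
be the invariant form on $V$ with $\langle\1,\1\rangle=1$, and let
$\omega_{ij}=\frac12(x_{ij})_{(-1)}x_{ij}\in M_{C_{\be_{ij}}}$. For
$p\in\be_{ij}$, we have $\langle e^p,e^p\rangle=\frac14$ and
$\langle\omega_{ij},e^p\rangle=\frac12(x_{ij}|e^p_{(1)}x_{ij})=\frac1{32}$.
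Hence the component of $\omega_{ij}$ in $T$ is $\frac18\sum_{p\in\be_{ij}}e^p$.
The set $\be_{01}\cap\be_{02}=\{12,03,04,\dots,09\}$ contains no non-zero word
of $C$ of weight at most $4$. So only the components in $T$ contribute to
\[
\langle\omega_{01},\omega_{02}\rangle=8\cdot\tfrac1{64}\cdot\tfrac14\ne0 .
\]
For commuting orthogonal vectors this number would vanish, which proves the
claim.

By symmetry, commuting vectors $x_{ij}$ have disjoint indices. Hence
$V_1\ne0$ has rank at most $6$, and it must be No.\ $10$.

\subsection{Codes associated to three affine subspaces}
In this and the next subsection, the coordinates are $48$ points of $\F_2^m$,
counted with multiplicity, and $D$ consists of the affine functions evaluated
at these points. Thus the sizes of the classes are the multiplicities.

Let $Y$, $A$ and $B$ be affine subspaces with $\dim Y=4$. Take each point of
$Y$ once, each point of $A$ another $16/|A|$ times, and each point of $B$
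another $16/|B|$ times. An affine function has weight $0$, $8$ or $16$ on each
of the three blocks, so $D$ is triply even. We use the following
configurations.
\[
\begin{array}{c|c|l|l|l}
\text{No.}&m&\text{Configuration}&\text{Classes}&\Phi\\\hline
62&4&|A|=8,\ |B|=1,\ A\cap B=\emptyset&17,\ 3^8&D_8\\
53&4&|A|=8,\ |B|=2,\ |A\cap B|=1&11,\ 9,\ 3^7&D_5D_4\\
52&4&|A|=4,\ |B|=2,\ A\cup B\text{ spans }\F_2^4&9^2,\ 5^4&D_4^2A_1^8\\
44&5&A=\F_2^3\oplus0,\ B=0\oplus\F_2^2,&6,\ 5^2,\ 4,\ 3^4,\ 2^3&
40\text{ roots}\\
&&Y=\{x_1+x_4=1\}&&
\end{array}
\]
In each case $s=16$, and $A\cup B$ affinely spans $\F_2^m$. Hence every
non-zero word contains a pair, and a word which meets $Y$ has weight at least
$16$. Such a word is not paired, since the points of $Y$ have odd multiplicity.

The only non-zero word missing $Y$ is $\be=1+x_1+x_4$ in the last row. It has
weight $16$ and is paired. Its support spans a $3$-dimensional affine space, so
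$\dim D|_\be=4$. By Lemma \ref{L:16}, we may choose $V$ with
$\dim V_1^\be=16$. Now Lemma \ref{L:roots} gives the last column, which
identifies $V_1$ in all four cases.

\subsection{Lie algebras of rank $12$}
Write $\F_2^6=\F_2^4\oplus\Pi$, let $b_1,\dots,b_4$ be the standard basis of
$\F_2^4$, and set
\[
O=\{0,\ b_1,\ b_2,\ b_3,\ b_4,\ b_1+b_2+b_3+b_4\}.
\]
Let $A$ be an affine hyperplane of $\F_2^4$ and let $p\in\F_2^4\setminus A$.
Take each point of $O+\Pi$ once, and each point of $A\cup(p+\Pi)$ another two
times.

An affine function has weight $0$, $8$ or $16$ on the two copies of $A$. The
other $32$ coordinates form eight cosets of $\Pi$ whose representatives have
sum zero. On them, the weight is $16$ if the function is not constant on $\Pi$,
and is four times an even number otherwise. Hence $D$ is triply even.

Both $O+\Pi$ and $A\cup(p+\Pi)$ affinely span $\F_2^6$. So a non-zero word has
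weight at least $8$ on the single copy of $O+\Pi$, and also meets
$A\cup(p+\Pi)$. Thus Lemma \ref{L:roots} applies, with one pair at each of the
$s=12$ points of $A\cup(p+\Pi)$.

Let $H'\subset H_0$ be spanned by the four vectors $v_a$ belonging to $p+\Pi$.
A root of norm $1/2$ comes from a word containing exactly two pairs. Since a
word meets $A$ in $0$, $4$ or $8$ points, all such roots lie in $H'$. In
$\so(2n+1)_2^{12/n}$, on the other hand, the roots of norm $1/2$ span the
Cartan subalgebra. Hence $V_1$ is No.\ $13$, $22$ or $36$, and $H'$ is the
Cartan subalgebra of its ideal $D_{4,4}$, $C_{4,2}$ or $F_{4,2}$. The number of
roots of norm $1$ in $H'$ is $0$, $8$ or $24$, respectively.

By Lemma \ref{L:roots}, $V_1^0$ contributes $8$ such roots if $p\in O$, and
none otherwise. Any others come from the unique word $\be$ which is $0$ on $A$
and $1$ on $p+\Pi$. Its weight is $8+4|O\setminus A|$.
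\begin{itemize}
\item If $A=\{x_1=1\}$ and $p=b_2+b_3$, then $|\be|=24$ and $p\notin O$. We
obtain No.\ $13$.
\item If $A=\{x_1=1\}$ and $p=0$, then $|\be|=24$ and $p\in O$. We obtain
No.\ $22$.
\item If $A=\{x_1=0\}$ and $p=b_1$, then $|\be|=16$ and $p\in O$. By Lemma
\ref{L:16} (3), we may choose $V$ with $V_1^\be\ne0$. Then there are more than
$8$ such roots, and we obtain No.\ $36$.
\end{itemize}

All $17$ Lie algebras in Table \ref{T:main} have now been realized. Together
with Theorem \ref{T:list}, this proves Theorem \ref{main}.

\end{document}
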